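# Encoding Curved Convex Bodies in Their Normals: Minkowski's Theorem in the Three-Sphere and a Phase Space of Shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Minkowski's reconstruction theorem for arbitrary convex bodies in the three-sphere. Normals at different points are compared by left translation in SU(2). Surface area then becomes a function $0\le f\le1$ on the sphere of directions, and it obeys the flat closure relation. Outside an explicit degenerate family, each such function comes from exactly one convex body, up to translation. No smoothness is assumed, polyhedra with any number of faces are included, and no paths have to be chosen. The reconstruction is Hölder stable. For smooth bodies the theorem holds in a group of every three-dimensional unimodular type, anti-de Sitter space included. For spherical polyhedra, the symplectic form carried by the face holonomies is a Kirillov–Kostant form, for which closure is an ordinary moment map.

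## 1 Introduction

Minkowski's theorem of 1897 recovers a Euclidean convex polyhedron from the areas and directions of its faces, subject to the condition that the area vectors sum to zero [1]. Alexandrov, and Fenchel and Jessen, extended it to all convex bodies [2, Ch. 8]. Kapovich and Millson later showed that closing vectors of fixed lengths form a phase space [3].

In a curved space the normals belong to different tangent spaces, and Alexandrov asked what should replace their directions [4, p. 346]. Haggard, Han and Riello, motivated by loop quantum gravity with a cosmological constant, answered this for tetrahedra [5]. They replaced area vectors by face holonomies, and the sum by an ordered product. Their reconstruction depends on a choice of paths along the edges. They conjectured that a curved Minkowski theorem exists for general polyhedra.

We prove such a theorem in $\mathrm S^3$, for all convex bodies and without paths. Regard $\mathrm S^3$ as the unit quaternions. The outward unit normal at a boundary point $X$ is then $Xn$, with $n\in\mathrm S^2$. Pushing the boundary area forward by $n$ gives a measure on $\mathrm S^2$. We show that this measure always has a density $f$, with
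$$0\le f\le1,\qquad \int_{\mathrm S^2}f\,n\,d\sigma=0 .$$
Our main result, Theorem 2, says that **every non-degenerate function with these properties belongs to exactly one convex body, up to left translation**. Closure keeps its flat form, and curvature enters through the upper bound on $f$.

The closest earlier work concerns smooth surfaces. The recent preprint [6] takes up the problem of finding a strictly convex surface in $\mathrm S^3$ whose curvature is a given function of this same normal. Uniqueness for smooth problems of this kind follows from the index theorem of Gálvez and Mira [7]. We claim no novelty for smooth bodies in $\mathrm S^3$, and we use neither paper. The main difficulty here is uniqueness for bodies with edges, vertices and flat pieces. For these the equation degenerates, and the Euclidean route through Minkowski sums is unavailable.

For polyhedra, the images of the faces under $n$ are tiles of the flippable tilings of Fillastre and Schlenker [8]. Luo and Tian reconstruct spherical polyhedra from different, conformal data [9]. Liu and Pan extend the holonomy theorem to Lorentzian tetrahedra [10], and Li and Xu study a Minkowski problem in hyperbolic space based on horospheres [11].

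Three classical ideas enter our proof:

- the integral formulas used for Euclidean uniqueness, as in Chern [12];
- the continuity method and curvature estimate of Nirenberg and Pogorelov [13];
- the Lorentzian quadratic form behind the Hurwitz–Hilbert proof of Minkowski's inequality.

Part I contains the reconstruction. Sections 2–4 set up the problem, prove an integral formula for two bodies, and solve the smooth problem for both signs of the curvature. Section 5 proves a stability estimate in $\mathrm S^3$ that requires no curvature bounds, and Section 6 deduces the general theorem. Part II returns to polyhedra and their phase space.

# Part I. Minkowski's theorem for curved convex bodies

## 2 General strategy

The first computations are the same in several geometries, so we do them once. Let $\Lambda$ be a real symmetric $3\times3$ matrix. Write elements of $\mathbb R^4=\mathbb R\oplus\mathbb R^3$ as $X=q+x$, and put $\bar X=q-x$. Multiply vectors by
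$$xy=-\langle(\operatorname{adj}\Lambda)x,y\rangle+\Lambda(x\times y).$$
For positive $\Lambda$ this is the quaternion algebra in a rescaled basis, so the product is associative for every $\Lambda$.

Let $G$ be the identity component of $\{X\bar X=1\}$. Its Lie bracket is $2\Lambda(x\times y)$, and every three-dimensional unimodular Lie algebra has this form [14]. The choices $\Lambda=I$, $\Lambda=0$ and $\Lambda=\operatorname{diag}(1,1,-1)$ give $\mathrm S^3$, $\mathbb R^3$ and anti-de Sitter space $\mathrm{SL}(2,\mathbb R)$. We measure areas in the left-invariant metric defined by $\langle\cdot,\cdot\rangle$.

A *convex body* is a compact set $K\subset G$ with interior whose cone in $\mathbb R^4$ is convex and contains no line. In $\mathrm S^3$ this is a closed convex set with interior, contained in an open hemisphere.

At almost every $X\in\partial K$ the outward unit normal is $Xn$ for some $n\in\mathrm S^2$. We call $n$ the *Clifford normal*. The *area measure* $\mu_K$ is the image of the area of $\partial K$ under $n$. It is invariant under left translations. Left-invariant vector fields on a unimodular group are divergence free, which gives the closure relation
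$$\int_{\mathrm S^2} n\,d\mu_K=0. \tag{1}$$

Every convex body has an interior point $o$ with $\operatorname{Re}(\bar oX)>0$ on $K$. Otherwise, the functionals $\operatorname{Re}(\bar o\,\cdot)$ with $o$ interior to the cone of $K$ would miss the open convex cone of functionals positive on $K$. Separating the two sets gives $Y\in K$ with $\operatorname{Re}(\bar oY)\le0$ for all such $o$. Letting $o\to Y$ contradicts $\bar YY=1$.

After a left translation we may take $o=1$, and we then call $K$ *centered*. The supporting hyperplane at $X$ is $\{Y:\langle\operatorname{Im}(\bar XY),n\rangle=0\}$. On the boundary of a centered body we therefore have
$$q>0,\qquad p:=\langle x,n\rangle>0 .$$

**Notation.** Let $\sigma$ be the area form of $\mathrm S^2$, and put $Jv=n\times v$ and $\lambda(n)=\langle\Lambda n,n\rangle$.

A *tangent form* is an $\mathbb R^3$-valued one-form on $\mathrm S^2$ whose values at $n$ lie in $n^\perp$. Equivalently it is a field of endomorphisms of $T\mathrm S^2$, with $dn$ the identity. For vector-valued forms put $(a\times b)(u,v)=a(u)\times b(v)-a(v)\times b(u)$. For tangent forms,
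$$a\times b=2D(a,b)\,n\,\sigma,$$
where $D$ is the symmetric bilinear form with $D(a,a)=\det a$.

If $S$ is symmetric, then $\det(S+tJ)=\det S+t^2$. If $S_1,S_2$ are positive definite, then $D(S_1,S_2)\ge\sqrt{\det S_1\det S_2}$, with equality only when they are proportional. The closed tangent forms are exactly
$$Th:=\nabla^2h+hI=d(\nabla h+hn).$$

Along a smooth surface put $\omega=\bar X\,dX$. Its second fundamental form is
$$\langle B\omega(u),\omega(v)\rangle=-\langle\operatorname{Im}(\bar X\,\partial_u\partial_vX),n\rangle ,$$
which is the usual one in $\mathrm S^3$. An *ovaloid* is a convex body with smooth boundary and $B>0$.

**Lemma 1.** *The boundary of an ovaloid is parametrized by its Clifford normal, $X:\mathrm S^2\to G$. Its area measure is $f\sigma$ with $f=1/(\det B+\lambda^2)$. The tangent form $\omega$ and its symmetric part $S$ satisfy*
$$d\omega=-2f\,\Lambda n\,\sigma,\qquad S>0,\qquad\det S=f-\lambda^2f^2, \tag{2}$$
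*and $\omega=S-\lambda fJ$, $\det\omega=f$. Conversely, every smooth tangent form satisfying (2) comes from an ovaloid with density $f$, unique up to left translation.*

*Proof.* Insert $\partial_u\partial_vX=X(\omega(u)\omega(v)+\partial_u\omega(v))$ into the definition of $B$, and use $\langle\omega,n\rangle=0$. This gives
$$dn=(B+\lambda J)\,\omega. \tag{3}$$
The Jacobian of $n$ is $\det B+\lambda^2>0$, so $n$ is a diffeomorphism. Inverting (3) gives $\omega=f(\operatorname{adj}B-\lambda J)$. The first equation of (2) is the Maurer–Cartan equation $d\omega=-\Lambda(\omega\times\omega)$.

Conversely, a tangent form satisfies $\langle d\omega(u,v),n\rangle=\langle\omega u,v\rangle-\langle\omega v,u\rangle$. So (2) forces the skew part of $\omega$ to be $-\lambda fJ$, and hence $\det\omega=f$. The Maurer–Cartan equation follows. It integrates to an immersion $X$, unique up to left translation, with $B=\operatorname{adj}S/f>0$.

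Project $X$ radially to the unit sphere of $\mathbb R^4$. A closed connected immersed surface there with definite second fundamental form bounds a convex body [15]. On that sphere the set $\{X\bar X\le0\}$ is empty or connected, is symmetric under $X\mapsto-X$, and misses the surface. It therefore lies outside the body, and the body corresponds to an ovaloid in $G$. ∎

The strategy rests on the first equation of (2). The area measure alone fixes $d\omega$. So the forms of two bodies with equal measures differ by a closed form, although the group is not commutative.

## 3 An integral formula

Take two centered ovaloids, parametrized by $X_i=q_i+x_i$. Put
$$\theta=\omega_2-\omega_1,\qquad W=q_1p_2+q_2p_1>0 .$$

**Lemma 2.** *There is a smooth function $\Phi(X_1,X_2,n)$, vanishing when $X_1=X_2$, such that*
$$\int W\det\theta\,d\sigma=\int\Phi\,(f_2-f_1)\,d\sigma. \tag{4}$$
*Moreover, at each point,*
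$$\det\theta\le|f_2-f_1|, \tag{5}$$
*and $\theta=0$ wherever $f_1=f_2$ and $\det\theta=0$.*

*Proof.* Consider the one-form $\alpha=\det(x_1,x_2,\theta)$. Then
$$d\alpha=-\langle x_2,dx_1\times\theta\rangle+\langle x_1,dx_2\times\theta\rangle+\det(x_1,x_2,d\theta).$$
By (2), the last term is $-2(f_2-f_1)\det(x_1,x_2,\Lambda n)\,\sigma$. In the other two, substitute $dx_i=q_i\omega_i+\Lambda(x_i\times\omega_i)$.

We have $2D(\omega_1,\theta)=f_2-f_1-\det\theta$ and $2D(\omega_2,\theta)=f_2-f_1+\det\theta$. So the terms containing $q_i$ add up to
$$\big[W\det\theta+(q_2p_1-q_1p_2)(f_2-f_1)\big]\sigma .$$

For the terms containing $\Lambda$, write $\{a,b\}=\langle\Lambda a\wedge b\rangle$, which is antisymmetric in the one-forms $a,b$. These terms equal
$$\{x_1\times\omega_1,x_2\times\theta\}+\{x_1\times\theta,x_2\times\omega_2\}
=\{x_1\times\omega_2,x_2\times\omega_2\}-\{x_1\times\omega_1,x_2\times\omega_1\}.$$
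The right side is $(f_2-f_1)\{x_1\times dn,x_2\times dn\}$. All coefficients of $f_2-f_1$ vanish when $X_1=X_2$, and Stokes' theorem gives (4).

Finally, put $a=\sqrt{f_1(1-\lambda^2f_2)}$ and $b=\sqrt{f_2(1-\lambda^2f_1)}$, so that $ab=\sqrt{\det S_1\det S_2}$. Then
$$\det\theta=a^2+b^2-2D(S_1,S_2)\le(a-b)^2\le|a^2-b^2|=|f_1-f_2| .$$
If $f_1=f_2$ and $\det\theta=0$, then $S_1$ and $S_2$ are proportional with equal determinants. Hence $\theta=0$. ∎

## 4 Smooth bodies, for both signs of the curvature

**Theorem 1.** *A smooth function $f$ on $\mathrm S^2$ is the area density of an ovaloid in $G$ if and only if*
$$f>0,\qquad\lambda^2f<1,\qquad\int f\,n\,d\sigma=0 .$$
*The ovaloid is unique up to left translation.*

*Proof.* Necessity follows from (1) and Lemma 1. Uniqueness follows from Lemma 2, after centering both bodies.

For existence, join the density $f_0$ of any ovaloid to $f$ by the segment $f_t$, $0\le t\le1$. Every $f_t$ satisfies the three conditions. We show that the set of $t$ for which $f_t$ is realized is open and closed.

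**Openness.** Let $K$ be a centered ovaloid with density $f_{t_0}$. Displace its boundary along the normal by $u\in C^{2,1/2}(\partial K)$. With an extra unknown $c\in\mathbb R^3$, consider the equation
$$\big(\det B_u+\lambda(n_u)^2\big)\big(f_t(n_u)+\langle c,n_u\rangle\big)=1. \tag{6}$$
Its linearization $\mathcal L$ in $u$, at $(u,c,t)=(0,0,t_0)$, is a scalar elliptic operator of second order. It therefore has index zero. If a dot denotes the variation caused by $u$ at fixed $n$, then $\mathcal Lu=-\dot f/f_{t_0}$.

Suppose $\mathcal Lu=0$. Then $u$ is smooth and $\dot f=0$. Apply (4) to $K$ and its displacement by $su$, divide by $s^2$, and let $s\to0$. This gives $\int pq\det\dot S\,d\sigma=0$.

Differentiating (2) gives $D(S,\dot S)=0$. Hence $\det\dot S\le0$, with equality only where $\dot S=0$. Thus $\dot\omega=0$, and $\dot X\bar X$ is constant. It follows that $\dim\ker\mathcal L\le3$.

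By (1), the range of $\mathcal L$ is orthogonal to the three components of $n$ in $L^2(\partial K)$. By the index, it is exactly their annihilator. The derivative of (6) in $c$ supplies a complement, since $\int\langle c,n\rangle n\,d\sigma=4\pi c/3$.

The implicit function theorem now solves (6) for $t$ near $t_0$. By elliptic regularity the solution bounds an ovaloid, whose density is $f_t+\langle c,n\rangle$. Closure forces $c=0$.

**Closedness.** By closure, $-2f_t\Lambda n\,\sigma$ has a primitive $\beta_t$ that depends smoothly on $t$. We may take it tangent: if $\langle\beta_t,n\rangle=\langle V,dn\rangle$ with $V$ tangent, replace $\beta_t$ by $\beta_t+dV$. Let $S_0$ be its symmetric part.

By Lemma 1, the solutions are the forms $\beta_t+Th$ with
$$S=S_0+Th>0,\qquad F(S):=\sqrt{\det S}=\rho:=\sqrt{f_t-\lambda^2f_t^2}.$$
Take $h$ orthogonal to the linear functions, and put $w=\operatorname{tr}Th$. Commuting derivatives on the unit sphere gives
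$$\Delta(Th)=\nabla^2w+2Th-wI .$$
The function $F$ is concave and homogeneous of degree one. At a maximum of $w$ we therefore have
$$\Delta\rho\le F^{ij}\Delta S_{ij}\le2\rho-(w-C)\sum_iF^{ii},$$
where $C$ depends only on $\|S_0\|_{C^2}$. Since $\sum_iF^{ii}\ge1$, this bounds $w$ from above.

So $S$ is bounded. It is also uniformly positive, because $\det S=\rho^2$. Hence $h$ is bounded in $C^2$, and the equation is concave and uniformly elliptic. The Evans–Krylov and Schauder estimates [16, Ch. 17] bound all derivatives of $h$. Limits of solutions are therefore solutions. ∎

## 5 Stability in the three-sphere

From now on $G=\mathrm S^3$, so $\Lambda=I$ and $\lambda=1$. Call a body *$r$-centered* if it lies between the balls of radii $r$ and $\pi/2-r$ about $1$. Every centered body is $r$-centered for some $r>0$. The constant in the next result depends on no curvature bound, and this is what lets us reach nonsmooth bodies.

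**Proposition 1.** *For any two $r$-centered ovaloids there is $g\in\mathrm S^3$ such that*
$$d_H(\partial K_2,\,g\,\partial K_1)\le C(r)\,\|f_2-f_1\|_{L^1}^{1/4},$$
*where $d_H$ is the Hausdorff distance.*

*Proof.* Put $\varepsilon=\|f_2-f_1\|_{L^1}\le4\pi$ and $\tau_i=\operatorname{tr}S_i$. The positive constants $c,C$ depend only on $r$.

We have $p_i,q_i\ge\sin r$. Area is monotone under inclusion of convex bodies, by Crofton's formula, so the areas $A_i=\int f_i\,d\sigma$ lie in $[c,4\pi-c]$. The function $|f_2-f_1|-\det\theta$ is nonnegative by (5). Its integral against $W\ge c$ is at most $C\varepsilon$, by (4). Hence
$$\int\det\theta\,d\sigma\ge-C\varepsilon. \tag{7}$$

We use two more identities. First, $dx=q\omega+x\times\omega$ gives
$$\operatorname{div}(x-pn)=q\tau-2p(1-f).$$
Multiplying by $u^2$ and integrating by parts yields
$$\int u^2\tau_i\,d\sigma\le C\|u\|_{H^1}^2\quad\text{for all }u,\qquad\text{in particular}\quad\int\tau_i\,d\sigma\le C. \tag{8}$$
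Second, let $a$ be a tangent form with $da$ parallel to $n$, and let $Z$ be any vector-valued function. With $\top$ denoting the tangential part,
$$d\langle n,Z\times a\rangle=\big[2D((dZ)^\top,a)-\langle Z,n\rangle\operatorname{tr}a\big]\sigma. \tag{9}$$

**Step 1: potentials.** By closure we can solve $(\Delta+2)\varphi_i=-2f_i$. Since $d(JT\varphi)=(\Delta+2)\varphi\;n\,\sigma$, the tangent form $\omega_i-JT\varphi_i$ is closed. So
$$\omega_i=Th_i+JT\varphi_i,\qquad(\Delta+2)h_i=\tau_i .$$
Take $h_i$ and $\varphi_i$ orthogonal to the linear functions. Put $h=h_2-h_1$ and $\varphi=\varphi_2-\varphi_1$.

The Green kernel of $\Delta+2$ has a logarithmic singularity, and its gradient is $O(1/\mathrm{dist})$. Since $0<f_i<1$,
$$\|\varphi_i\|_\infty\le C,\qquad\|\varphi\|_{C^1}\le C\sqrt\varepsilon. \tag{10}$$

Define $Q(u,v)=\frac12\int u(\Delta+2)v\,d\sigma$ and $Q(u)=Q(u,u)$. Integrating (9) with $Z=\nabla u+un$ gives $\int D(Tu,Tv)=Q(u,v)$ and $\int D(Tu,JTv)=0$. Therefore
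$$A_i=Q(h_i)+Q(\varphi_i),\qquad\int\det\theta\,d\sigma=Q(h)+Q(\varphi). \tag{11}$$

**Step 2: the potentials are close.** On functions orthogonal to the linear ones, the expansion in spherical harmonics gives
$$Q(u)=t(u)^2-[u]^2,\qquad t(u)=(4\pi)^{-1/2}\int u\,d\sigma .$$
Here $[\,\cdot\,]$ is a Hilbert seminorm, and $t(u)^2+[u]^2$ is equivalent to $\|u\|_{H^1}^2$.

We have $t(\varphi_i)^2=A_i^2/4\pi$, so (11) gives $Q(h_i)\ge A_i(1-A_i/4\pi)\ge c$. Also $0<t(h_i)\le C$, by (8). Thus $s=h_1+h_2$ satisfies
$$t(s)\ge c,\qquad[s]\le(1-c)\,t(s).$$

Next, $Q(u,\varphi)=-\int u(f_2-f_1)\,d\sigma$. With (7), (10) and (11), this gives
$$|Q(s,h)|=|Q(h_2)-Q(h_1)|\le C\varepsilon,\qquad Q(h)\ge-C\varepsilon .$$
The first inequality implies $|t(h)|\le(1-c)[h]+C\varepsilon$. The second says $[h]^2\le t(h)^2+C\varepsilon$. Together they yield
$$\|h\|_{H^1}\le C\sqrt\varepsilon. \tag{12}$$

**Step 3: an almost commuting primitive.** Put $V=\nabla h+J\nabla\varphi$ and $Z=V+hn$. Then
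$$\theta=dZ+R,\qquad R=\varphi J-dn\times\nabla\varphi,\qquad\|R\|_\infty+\|Z\|_{L^2}\le C\sqrt\varepsilon .$$
Write $a=\omega_1+\omega_2=\hat S-\hat fJ$ and $\hat\tau=\operatorname{tr}\hat S$. Note that $D(\theta,a)=f_2-f_1$ and $D(J,a)=-\hat f$. Multiply (9) by $h$ and integrate by parts:
$$\int\langle JV,aJ\nabla h\rangle\,d\sigma=\int\big[h^2\hat\tau-2h(f_2-f_1)-2h\varphi\hat f\,\big]d\sigma\le C\varepsilon .$$
The bound uses (8), (10), (12) and $\|f_2-f_1\|_{L^2}\le\sqrt\varepsilon$.

Now $J\nabla h=JV+\nabla\varphi$, and
$$|\langle JV,a\nabla\varphi\rangle|\le\tfrac12\langle JV,\hat SJV\rangle+\tfrac12\hat\tau|\nabla\varphi|^2+2|V||\nabla\varphi| .$$
It follows that $\int\langle JV,\hat SJV\rangle\,d\sigma\le C\varepsilon$.

For a unit tangent vector $u$ we have $|S_iu\times V|=|\langle S_iu,JV\rangle|$. Hence
$$|\omega_i(u)\times Z|\le\tau_i^{1/2}\langle JV,S_iJV\rangle^{1/2}+|h|\tau_i+|Z| .$$
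The Cauchy–Schwarz inequality and (8) give
$$\int|\omega_i\times Z|\,d\sigma\le C\sqrt\varepsilon. \tag{13}$$

**Step 4: the bodies are close.** Put $Y=X_2e^{-Z}\bar X_1$. Then
$$dY=X_2\big(\omega_2e^{-Z}+de^{-Z}-e^{-Z}\omega_1\big)\bar X_1 .$$
For a vector $w$ and $0\le\eta\le1$, the commutator of $w$ with $e^{-\eta Z}$ has norm at most $2|w\times Z|$. Also $de^{-Z}=-\int_0^1e^{-\eta Z}\,dZ\,e^{-(1-\eta)Z}d\eta$. So the bracket equals
$$Re^{-Z}+O\big(|\omega_1\times Z|+|\omega_2\times Z|+|R||Z|\big).$$
By (13), $\|dY\|_{L^1}\le C\sqrt\varepsilon$.

The Sobolev–Poincaré inequality on $\mathrm S^2$ now gives a constant $g$ with $\|Y-g\|_{L^2}\le C\sqrt\varepsilon$. Since $|Y|=1$, we may take $|g|=1$. Since $|Y-X_2\bar X_1|\le|Z|$,
$$\int|X_2-gX_1|^2d\sigma\le C\varepsilon .$$

Suppose a point of $\partial K_2$ is at distance $\delta$ from $g\,\partial K_1$. The boundary of an $r$-centered body is a uniformly Lipschitz radial graph. So the part of $\partial K_2$ within $\delta/2$ of this point has area at least $c\delta^2$. As $f_2\le1$, its normals fill a set of measure at least $c\delta^2$. On that set $|X_2-gX_1|\ge c\delta$, whence $\delta^4\le C\varepsilon$. The same argument applies with the two bodies exchanged. ∎

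## 6 Curved Minkowski theorem for convex bodies

Call $f$ *degenerate* if $f$ or $1-f$ is, almost everywhere, the indicator function of $U\cup(-U)$ for some closed convex set $U\subsetneq\mathrm S^2$. The constants $0$ and $1$ are included.

**Theorem 2.**

1. *A measure on $\mathrm S^2$ is the area measure of a convex body in $\mathrm S^3$ if and only if it equals $f\sigma$, where $f$ is non-degenerate and*
$$0\le f\le1,\qquad\int f\,n\,d\sigma=0 .$$
2. *The body is unique up to left translation. More precisely, Proposition 1 holds for all $r$-centered convex bodies.*
3. *The body is an ovaloid if and only if $f$ is smooth with values in $(0,1)$.*

Non-degeneracy plays the role of Minkowski's hypothesis that the normals span $\mathbb R^3$. As the proof shows, it excludes flat sets and their polars. Right translations rotate $f$. So convex bodies modulo $\mathrm{SO}(4)$ correspond one-to-one to these densities modulo $\mathrm{SO}(3)$.

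Weak convergence of area measures is too little to pass to the limit in Proposition 1. We first obtain strong convergence.

**Lemma 3.** *Every convex body $K$ has $\mu_K=f\sigma$ with $0\le f\le1$. It is a Hausdorff limit of ovaloids whose densities converge to $f$ in $L^1$.*

*Proof.* Center $K$. In the chart $y=x/q$ it is $\{\gamma\le1\}$, with $\gamma$ convex and homogeneous of degree one. Let $\chi_j$ be a smooth nonnegative approximate identity on $\mathrm{SO}(3)$ at scale $1/j$. Put
$$\gamma_j(y)=\int\gamma(Oy)\chi_j(O)\,dO+|y|/j .$$
The sets $K_j=\{\gamma_j\le1\}$ are ovaloids converging to $K$.

By Alexandrov's theorem, $\gamma$ is twice differentiable along almost every ray [2, §2.6]. There the two-jet of $\gamma_j$ converges to that of $\gamma$. Indeed, moving two derivatives onto $\chi_j$ costs $O(j^2)$, while the Taylor remainder is $o(j^{-2})$.

So in the radial parametrization, the normals, the area elements and the curvatures $k_j=\det B_j$ converge almost everywhere to those of $\partial K$. The area elements are uniformly bounded. Hence $\mu_{K_j}\to\mu_K$ weakly. Since $0<f_j<1$, we get $\mu_K=f\sigma$ with $0\le f\le1$, and $f_j\to f$ weakly in $L^2$. Dominated convergence also gives
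$$\int f_j^2\,d\sigma=\int_{\partial K_j}\frac{dA}{1+k_j}\longrightarrow\int_{\partial K}\frac{dA}{1+k}.$$

At the points where $\partial K$ is twice differentiable, $n$ is approximately differentiable. Its Jacobian is $1+k$, by (3). The area formula [17, 3.1.8 and 3.2.5] shows that, for almost every direction, $f$ is the sum of $1/(1+k)$ over the points of this kind with that normal. Since $\mu_K\ll\sigma$, it follows that $f(n(X))\ge1/(1+k(X))$ for almost every $X\in\partial K$. Thus
$$\int f^2d\sigma=\int_{\partial K}f(n(X))\,dA\ge\lim_j\int f_j^2\,d\sigma .$$
Together with weak convergence, this gives convergence in $L^2$. ∎

*Proof of Theorem 2.*

**Part one: uniqueness.** Approximate two $r$-centered bodies as in Lemma 3. The approximants are eventually $r/2$-centered, and Proposition 1 passes to the limit. Any two bodies can be centered by left translations. If their densities agree, the estimate shows that they are left translates of each other. This proves (2), and (3) follows from Theorem 1.

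**Part two: existence.** Let $\mathcal K$ be the closure of the set of ovaloids in the Hausdorff metric. It is compact, consists of closed convex sets, and contains all convex bodies as an open subset. Each member lies in a closed hemisphere about one of its own points, because each ovaloid does.

We use the continuity of the spherical support measures [18, §6.5]. It says that boundary area, regarded as a measure on pairs (point, outward normal), extends weakly continuously to closed convex subsets of $\mathrm S^3$. A two-dimensional set is counted with both its sides, and a set of lower dimension has measure zero. So each $K\in\mathcal K$ has a density $f_K$, which depends weakly continuously on $K$.

Let $K^*=\{Y\in\mathrm S^3:\langle Y,X\rangle\le0\text{ for all }X\in K\}$ be the polar set. For an ovaloid, $K^*$ is an ovaloid with boundary $Xn$ and outward normal $X$. Its Clifford normal there is $-n$, and its area element is $f\det B=1-f$. By continuity,
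$$f_{K^*}(n)=1-f_K(-n)\qquad\text{for all }K\in\mathcal K. \tag{14}$$

Suppose $K\in\mathcal K$ has no interior. A left translation moves it onto a convex set $U\subsetneq\mathrm S^2\subset\mathrm S^3$. The normals of its two sides are $\pm1$, so the Clifford normals at $x\in U$ are $\mp x$. Thus $f_K$ is the indicator of $U\cup(-U)$.

If instead $K$ lies in no open hemisphere, then $K^*$ has no interior, and (14) applies. So every member of $\mathcal K$ that is not a convex body has a degenerate density. Conversely, every degenerate function is the density of such a member. To see this, take $U$ or its polar, replacing $U$ by a point if it has zero area.

Now let $f$ satisfy the conditions in (1) of the theorem. Convolve it with smooth positive zonal kernels that tend to the identity. The results are smooth, take values in $(0,1)$, and satisfy closure. Theorem 1 realizes them by ovaloids. A subsequence of these converges to some $K\in\mathcal K$ with $f_K=f$. Since $f$ is non-degenerate, $K$ is a convex body.

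**Part three: a convex body has a non-degenerate density.** Suppose a convex body $K$ has a degenerate density $f$. By part two, $f=f_{K'}$ for some $K'\in\mathcal K$ that is not a convex body.

Choose ovaloids $K_j\to K$ and $K'_j\to K'$. Let $I_j$ be the segment joining their densities, and put $\Gamma_j=\{M\in\mathcal K:f_M\in I_j\}$. The functions in $I_j$ are smooth with values in $(0,1)$, so they are non-degenerate. By parts one and two, each fiber of $\Gamma_j\to I_j$ is a single orbit of left translations. Hence the compact set $\Gamma_j$ is connected.

A subsequence of the $\Gamma_j$ converges to a compact connected set $\Gamma\subset\mathcal K$. It contains $K$ and $K'$, and all its members have density $f$. The convex bodies in $\Gamma$ form a relatively open subset. By part one, this subset is the intersection of $\Gamma$ with the orbit of $K$, so it is also closed. It contains $K$ but not $K'$, a contradiction. ∎

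Theorem 2 makes the space of bodies into a set of functions on which polarity acts affinely. One consequence is a linear description of the self-polar bodies $K=-K^*$, which are the bodies of constant width $\pi/2$.

**Corollary 1.** *Up to left translation, the self-polar convex bodies in $\mathrm S^3$ correspond one-to-one, through $\psi=f_K-\frac12$, to the odd functions $\psi$ on $\mathrm S^2$ with $|\psi|\le\frac12$ and $\int\psi\,n\,d\sigma=0$.*

*Proof.* If $K=-K^*$, then $\psi$ is odd by (14).

Conversely, degenerate functions are even and take only the values $0$ and $1$. So $\frac12+\psi$ is non-degenerate, and it defines a body $K$. By (14) and uniqueness, $-K^*=gK$ for some $g$. Taking polars again gives $g^2K=K$. Then $g^2$ fixes the nonzero vector $\int_KX$, so $g=\pm1$. The case $g=-1$ would mean $K=K^*$, which is impossible. ∎

# Part II. Phase space of shapes

## 7 Polyhedra, tiles and face holonomies

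Let $P\subset\mathrm S^3$ be a convex polyhedron with faces $F_1,\dots,F_L$ of areas $a_1,\dots,a_L$. The outward normal of $F_\ell$ is a constant vector $N_\ell\in\mathbb R^4$. So $n=\bar XN_\ell$ maps $F_\ell$ isometrically onto a convex polygon $E_\ell\subset\mathrm S^2$, its *tile* [8]. Since $f_P\le1$, the tiles do not overlap. Theorem 2 gives the following.

**Corollary 2.** *The tiles of a convex polyhedron satisfy $\sum_\ell\int_{E_\ell}n\,d\sigma=0$. Up to left translation, the polyhedron is the only convex body whose density is the indicator of $\bigcup_\ell E_\ell$.*

The tiles are closely tied to the variables of [5]. In the left frame the Levi-Civita connection is $d+\omega\times$. On a face, (3) gives $\omega=-n\times dn$, and $n$ is parallel. The holonomy around $F_\ell$, based at $X\in F_\ell$, is the rotation by $a_\ell$ about $n(X)$. So the tile is the set of axes of the face holonomy, as the base point ranges over the face.

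Consider a smooth family of polyhedra with fixed combinatorial type and fixed face areas. Parametrize each edge at constant speed. The connection on the edges defines a flat connection on a thickened one-skeleton, which is a sphere with $L$ holes. The family thus inherits the Atiyah–Bott–Goldman form $\Omega$ used in [5].

Up to normalization, $\Omega$ is the cup product on parabolic cohomology [19]. The bulk term vanishes for forms pulled back from a graph, so only boundary terms remain:
$$\Omega(\delta_1,\delta_2)=\sum_\ell\oint_{\partial F_\ell}\langle\zeta_1,\delta_2\omega\rangle,\qquad\delta_k\omega=d\zeta_k+\omega\times\zeta_k\ \text{ along }\partial F_\ell .$$

A variation moves the boundary of each tile with velocity $v=\delta n$. Since $a_\ell$ is fixed, there is a function $\psi$ on that boundary with $d\psi=-\sigma(v,dn)$.

**Theorem 3.** *On every such family,*
$$\Omega(\delta_1,\delta_2)=\sum_\ell\oint_{\partial E_\ell}\psi_1\,d\psi_2 .$$

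*Proof.* Varying $\omega=-n\times dn$ gives $\delta\omega=-J\nabla v+n\,d\psi$. This equals $d\zeta+\omega\times\zeta$ for $\zeta=-Jv+\psi n$. Hence
$$\Omega=\sum_\ell\oint\psi_1\,d\psi_2+\frac12\sum_\ell\oint\big(\langle v_1,\nabla v_2\rangle-\langle v_2,\nabla v_1\rangle\big).$$
We show that the second sum vanishes.

Take an edge of length $l$ and exterior dihedral angle $\vartheta$, between faces $F^+$ and $F^-$. Orient it as part of $\partial F^+$, and let $e$ be its unit direction in the left frame. Along the edge, both normals $n^\pm$ turn about $e$ through the angle $-l$. Also, $n^-$ is $n^+$ rotated about $e$ by $\vartheta$.

Write $v^\pm=b^\pm\,e\times n^\pm+c^\pm e$. The two frame vectors are parallel along the great circle $e^\perp$, so the components contribute separately.

Since $c^\pm=-\langle n^\pm,\delta e\rangle$, we have
$$c_1^\pm dc_2^\pm-c_2^\pm dc_1^\pm=-\langle\delta_1e\times\delta_2e,\omega\rangle .$$
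The two faces traverse the edge in opposite directions, so these terms cancel.

Next, $b^-=b^++\delta\vartheta$, and both functions change by $-\delta l$ along the edge. The edge therefore contributes $\frac12(d\vartheta\wedge dl)(\delta_1,\delta_2)$. By Schläfli's formula, $\sum_{\rm edges}l\,d\vartheta=-2\,d\operatorname{Vol}$. Its exterior derivative is zero, so these contributions sum to zero. ∎

The form in Theorem 3 is the Kirillov–Kostant form for regions moved by area-preserving maps of $\mathrm S^2$, familiar from vortex patches [20]. It is defined whether or not the tiles close.

A rotation $v_1=e\times n$ has $\psi_1=-\langle e,n\rangle$. Its contraction with this form is
$$\delta_2\Big\langle e,\sum_\ell\int_{E_\ell}n\,d\sigma\Big\rangle .$$
So the closure vector is the ordinary moment map for rotations. For spherical polyhedra, the form that [5] obtains from a group-valued moment map is the restriction of a form obtained by ordinary reduction.

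## 8 Summary

Convex bodies in $\mathrm S^3$, up to left translation, correspond one-to-one to the non-degenerate functions $0\le f\le1$ on $\mathrm S^2$ that satisfy the flat closure relation. This is the spherical counterpart of the theorem of Minkowski, Alexandrov, Fenchel and Jessen, and it answers Alexandrov's question for $\mathrm S^3$.

The proof rests on two facts. The area measure fixes the exterior derivative of the Maurer–Cartan form, and the resulting integral formula has a positive weight. For polyhedra the data are tiles, and the tiles carry the same symplectic form as the face holonomies.

## 9 Outlook

Three questions are not settled here.

First, a face is described by a whole tile. We do not know whether the $L$ vectors $\int_{E_\ell}n\,d\sigma$ alone determine a polyhedron. Nor do we decide which closing holonomies come from polyhedra, which is the form the conjecture takes in [5].

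Second, in anti-de Sitter space we treat only ovaloids. There the bound $\lambda^2f\le1$ says nothing in the null directions, so general bodies can have singular area measures. Lemma 2 remains valid, but Proposition 1 and Lemma 3 would have to be replaced.

Third, hyperbolic space is not a unimodular group, and the method does not apply to it.

## References

[1] H. Minkowski, Allgemeine Lehrsätze über die konvexen Polyeder, *Nachr. Ges. Wiss. Göttingen* (1897), 198–219.

[2] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[3] M. Kapovich and J. Millson, The symplectic geometry of polygons in Euclidean space, *J. Differential Geom.* 44 (1996).

[4] A. D. Alexandrov, *Convex Polyhedra*, Springer, 2005.

[5] H. M. Haggard, M. Han and A. Riello, Encoding curved tetrahedra in face holonomies: a phase space of shapes from group-valued moment maps, arXiv:1506.03053.

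[6] *The Minkowski problem in the three-sphere*, preprint, arXiv:2612.16597.

[7] J. A. Gálvez and P. Mira, Uniqueness of immersed spheres in three-manifolds, arXiv:1603.07153.

[8] F. Fillastre and J.-M. Schlenker, Flippable tilings of constant curvature surfaces, *Illinois J. Math.* 56 (2012).

[9] F. Luo and G. Tian, Liouville equation and spherical convex polytopes, *Proc. Amer. Math. Soc.* 116 (1992).

[10] H. Liu and Q. Pan, Holonomy reconstruction and character varieties of Lorentzian curved tetrahedra, arXiv:2605.26410.

[11] H. Li and B. Xu, Hyperbolic $p$-sum and horospherical $p$-Brunn–Minkowski theory in hyperbolic space, arXiv:2211.06875.

[12] S.-S. Chern, A proof of the uniqueness of Minkowski's problem for convex surfaces, *Amer. J. Math.* 79 (1957).

[13] L. Nirenberg, The Weyl and Minkowski problems in differential geometry in the large, *Comm. Pure Appl. Math.* 6 (1953); A. V. Pogorelov, *The Minkowski Multidimensional Problem*, Winston, 1978.

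[14] J. Milnor, Curvatures of left invariant metrics on Lie groups, *Adv. Math.* 21 (1976).

[15] M. do Carmo and F. Warner, Rigidity and convexity of hypersurfaces in spheres, *J. Differential Geom.* 4 (1970).

[16] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[17] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[18] R. Schneider and W. Weil, *Stochastic and Integral Geometry*, Springer, 2008.

[19] K. Guruprasad, J. Huebschmann, L. Jeffrey and A. Weinstein, Group systems, groupoids, and moduli spaces of parabolic bundles, *Duke Math. J.* 89 (1997).

[20] J. Marsden and A. Weinstein, Coadjoint orbits, vortices, and Clebsch variables for incompressible fluids, *Physica D* 7 (1983).
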